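\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MV}{MV}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimality in the sparse Nullstellensatz]
{Optimality of the volume\\ in the sparse Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known bounds for sparse polynomial membership problems are proportional to the volume of the Newton polytope. We show that they are of the right size for polytopes of every shape. If $\PP\subseteq\R^n_{\geq0}$ is any lattice polytope containing the unit simplex, then the optimal Nullstellensatz exponent for $k\PP$ lies between $(1-\frac{n-1}{2k})\vol(k\PP)$ and $\vol(k\PP)$. We give corresponding lower bounds for the supports of the solutions. The exponent equals the volume for all cubes, so that it is $n!$ for multilinear systems, and, in positive characteristic, for all sufficiently divisible multiples of $\PP$.
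\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An effective Nullstellensatz that takes the Newton polytope into account is supposed to measure how hard polynomial systems with that polytope can be. In this paper we determine, for each shape of the polytope, how hard they actually are.

Throughout, $n\geq 2$. Suppose that $\Phi\in\C[z_1,\ldots,z_n]$ vanishes wherever $F_1,\ldots,F_m$ do. Then
\begin{equation}\label{hilbert}
\sum_{j=1}^m F_jG_j=\Phi^\nu
\end{equation}
for some polynomials $G_j$ and some exponent $\nu$. By work of Brownawell \cite{Br}, Koll\'ar \cite{Kollar}, and Jelonek \cite{Jelonek}, the exponent $\nu=d^n$ suffices when $\deg F_j\leq d$. This cannot be improved, as is seen from the system
\begin{equation}\label{classical}
z_2-z_1^d,\quad z_3-z_2^d,\quad\ldots,\quad z_n-z_{n-1}^d,\quad z_n^d,
\end{equation}
a form of the example of Masser--Philippon and Lazard--Mora, cf.\ \cite{Br,Kollar}.

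In the sparse setting one replaces the degree by a polytope that contains the \emph{supports} $\supp F_j$, that is, the exponents occurring in the $F_j$. Let $\Sigma^n$ be the convex hull of the origin and the standard basis of $\R^n$. We call a lattice polytope $\PP$ \emph{admissible} if $\Sigma^n\subseteq\PP\subseteq\R^n_{\geq0}$. We write $\vol(\PP)$ for $n!$ times its Euclidean volume, and $a(\PP)$ for the least lattice distance from the origin to a facet of $\PP$ that does not contain the origin. Let $\nu(\PP)$ be the least $\nu$ for which \eqref{hilbert} is solvable for all systems $F_1,\ldots,F_m$ with support in $\PP$ and all $\Phi$ that vanish on their zero set.

The first bounds in terms of $\vol(\PP)$ are due to Sombra \cite{Sombra}. Using residue currents on toric varieties, Wulcan proved the following, \cite[Theorems~1.3 and~1.5, Remark~5.6]{W}; see also Ein--Lazarsfeld \cite{EL}.

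\smallskip\noindent
\emph{Let $\PP$ be smooth and admissible. Then $\nu(\PP)\leq n\vol(\PP)$. If $F_1,\ldots,F_m$ have support in $\PP$ and define a complete intersection, and $\Phi\in(F_1,\ldots,F_m)$ has support in the lattice polytope $e\PP$, then $\Phi=\sum F_jG_j$ with}
\begin{equation}\label{wulcan}
\supp(F_jG_j)\subseteq\lceil e+m\vol(\PP)/a(\PP)\rceil\,\PP .
\end{equation}

Herrero--Jeronimo--Sabia \cite[Propositions~1 and~2]{HJS} deduced the next statement from Jelonek's results \cite[Theorem~1.3, Corollary~1.4]{Jelonek}, which are valid over any algebraically closed field. For a recent version on Cohen--Macaulay schemes, see \cite{LMSZ}.

\smallskip\noindent
\emph{For every admissible $\PP$,}
\begin{equation}\label{upper}
\nu(\PP)\leq\vol(\PP).
\end{equation}
\emph{If the $F_j$ have support in $\PP$ and no common zeros, then $1=\sum F_jG_j$ with $\supp(F_jG_j)\subseteq\vol(\PP)\PP$.}
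\smallskip

These bounds are sharp in the sense that they are attained, or nearly so, for some special polytopes, such as $d\Sigma^n$. That says nothing about any other polytope. Indeed, the estimate by the volume that underlies \eqref{wulcan} is regarded in \cite[Remark~5.6]{W} as a rough one. A count of parameters points in the same direction: $n$ polynomials with support in a large polytope have about $\vol(\PP)/(n-1)!$ coefficients, which is much less than $\vol(\PP)$. Our main result is that the volume is nevertheless the correct answer, with the constant $1$, for every shape.

\begin{thm}\label{main}
Let $\PP$ be an admissible polytope. Then for all integers $k\geq1$,
\[
\Big(1-\frac{n-1}{2k}\Big)\vol(k\PP)\;\leq\;\nu(k\PP)\;\leq\;\vol(k\PP).
\]
\end{thm}

The new assertion is the lower bound. Note that the relative error does not depend on $\PP$; already for $k=n-1$ the exponent is determined within a factor $2$. A more precise form, Theorem~\ref{precise}, gives back the exponent $d^n$ of \eqref{classical} when $\PP=\Sigma^n$ and $k=d$.

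For polytopes that are not given as multiples we have the following. Recall that the \emph{lattice width} of $\PP$ is the least length of the image of $\PP$ under a nonzero linear form with integer coefficients.

\begin{thm}\label{wide}
There is an absolute constant $C$ such that every admissible polytope $\PP$ of lattice width $w$ satisfies
\[
\nu(\PP)\geq\big(1-Cn^4/\sqrt w\,\big)\vol(\PP).
\]
Moreover, there is $c_n>0$, depending only on $n$, such that $\nu(\PP)\geq c_n\vol(\PP)$ for every admissible $\PP$ with an interior lattice point.
\end{thm}

The lattice width is at least the lattice length of the shortest edge. Thus $\nu(\PP)/\vol(\PP)\to1$ as the minimal side length tends to infinity, uniformly over all admissible polytopes in $\R^n$.

Next we turn to the supports of the solutions.

\begin{thm}\label{support}
Let $\QQ=k\PP$, where $\PP$ is admissible and $k>(n-1)/2$ is an integer. Then there are polynomials $F_1,\ldots,F_n$ with support in $\QQ$ and at most finitely many common zeros, and $\Phi\in(F_1,\ldots,F_n)$ with support in $n\QQ$, such that the following holds. If $G_j$ satisfy \eqref{hilbert} for some $\nu\geq1$ and $\supp(F_jG_j)\subseteq c\,\QQ$ for all $j$, then
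\[
c\geq \nu n+\Big(1-\frac{n-1}{2k}\Big)\frac{\vol(\QQ)}{a(\QQ)}.
\]
\end{thm}

Taking $\nu=1$, we see that for $m=n$ the term $m\vol/a$ in \eqref{wulcan} is asymptotically optimal up to the factor $m$, for every shape. Taking $\nu=n$ gives the same conclusion for the sparse Brian\c{c}on--Skoda Theorem \cite[Theorem~1.4]{W}.

In two situations we get exact results. The first is that of a common bound on the degree in each variable, which is a case of Rojas' example \cite[Example~2]{EL}.

\begin{thm}\label{cube}
For all $d\geq1$ one has $\nu([0,d]^n)=n!\,d^n$. Moreover, there are polynomials $F_1,\ldots,F_n$ of degree at most $d$ in each variable and without common zeros, such that $\sum F_jG_j=1$ implies
\[
\max_j\deg_{z_1}(F_jG_j)\geq n!\,d^n .
\]
\end{thm}

The upper bound for this degree in \cite[Theorem~5.9]{W} is $n\cdot n!\,d^n$, so the factor $n!$ there is necessary. For $d=1$ the theorem matches \cite{HJS}: for multilinear polynomials both the optimal exponent and the optimal degree in each variable are exactly $n!$.

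The second situation is positive characteristic. Let $\nu_\K(\PP)$ be defined as $\nu(\PP)$, with $\C$ replaced by $\K$.

\begin{thm}\label{charp}
Let $\K$ be an algebraically closed field of positive characteristic and let $\PP$ be admissible. There is an integer $k_0\geq1$ such that, if $k$ is a positive multiple of $k_0$ and $\QQ=k\PP$, then
\[
\nu_\K(\QQ)=\vol(\QQ).
\]
Moreover, there are $F_1,\ldots,F_n$ with support in $\QQ$ and no common zeros in $\K^n$, such that $\sum F_jG_j=1$ and $\supp(F_jG_j)\subseteq c\,\QQ$ imply $c\geq\vol(\QQ)/a(\QQ)$.
\end{thm}

The proofs rest on the factorization
\[
\vol(k\PP)=k^{n-1}\cdot k\vol(\PP).
\]
We cut the toric variety of $\PP$ down to a curve $\Gamma$ by $n-1$ general polynomials with support in $\PP$. The genus of $\Gamma$ does not grow with $k$, so by the Riemann--Roch Theorem some polynomial with support in $k\PP$ has contact of order almost $k\vol(\PP)$ with $\Gamma$ at a given point. We use this polynomial in place of $z_1^d$ in \eqref{classical}, and the equations of $\Gamma$ in place of $z_2,\ldots,z_n$; this multiplies the order of contact by $k^{n-1}$. Parameters are thus counted only on a curve, where almost nothing is lost. Flags of general complete intersections are used in a related way by Anderson--K\"uronya--Lozovanu \cite{AKL} to produce simplicial Okounkov bodies. For cubes we use a flag of linear subspaces instead.

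The paper is organized as follows. Sections~\ref{curvi} and~\ref{toric} collect what we need about curvilinear zeros and toric varieties. The construction is carried out in Section~\ref{basic}. In Section~\ref{results} we derive Theorems~\ref{main}--\ref{charp}, as well as versions for mixed systems and for arbitrary affine varieties. Section~\ref{discussion} relates the results to earlier work on multiplicities and describes what remains open.

\section{Curvilinear zeros}\label{curvi}

In Sections~\ref{curvi}--\ref{basic} we work over an algebraically closed field $\K$.

Let $x$ be a smooth point of a variety $X$ of dimension $n$, and let $f_1,\ldots,f_n,t$ belong to the maximal ideal of the local ring $\OO_x$. We say that $f_1,\ldots,f_n$ have a \emph{curvilinear zero of length $\ell$} at $x$, with \emph{parameter} $t$, if $f_1,\ldots,f_{n-1},t$ are local coordinates and $f_n$ has order $\ell<\infty$ in the discrete valuation ring $\OO_x/(f_1,\ldots,f_{n-1})$. Then
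\begin{equation}\label{local}
\OO_x/(f_1,\ldots,f_n)\simeq\K[t]/(t^\ell).
\end{equation}
In particular $x$ is an isolated zero of multiplicity $\ell$. We use the same terminology for sections of a line bundle, by means of a local trivialization.

A zero of high multiplicity need not force a large exponent in \eqref{hilbert}, as the system $z_1^d,\ldots,z_n^d$ shows, but a curvilinear one does.

\begin{lma}\label{exponent}
Let $X$ be affine and let $F_1,\ldots,F_n$ be regular functions on $X$ with a curvilinear zero of length $\ell$. Then there is a regular function $\Phi$ that vanishes on the zero set of the $F_j$ and satisfies $\Phi^{\ell-1}\notin(F_1,\ldots,F_n)$.
\end{lma}

\begin{proof}
Let $x$ be the zero in question. After multiplication by a unit of $\OO_x$ we may assume that the parameter $t$ is regular on $X$. Since $x$ is isolated, there is a regular function $u$ with $u(x)\neq0$ that vanishes at all other common zeros. By \eqref{local}, $\Phi=ut$ has the required properties.
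\end{proof}

\section{Toric varieties}\label{toric}

For the standard facts in this section we refer to \cite{Danilov,F}.

\subsection{Polytopes and line bundles}

Let $\PP\subseteq\R^n_{\geq0}$ be a lattice polytope of dimension $n$. It defines a normal, Cohen--Macaulay, projective toric variety $X=X_\PP$, with torus $T=(\K^*)^n$, and an ample and globally generated line bundle $L$ with $L^n=\vol(\PP)$. For $k\geq0$ the sections of $L^{\otimes k}$ correspond to the polynomials with support in $k\PP$. We denote sections by lower case letters and the corresponding polynomials by capitals.

Each facet $\tau$ of $\PP$ gives a prime divisor $D_\tau$ with a dense orbit $O_\tau$. Along $O_\tau$ both $X$ and $D_\tau$ are smooth, and $X\setminus T$ coincides with $D_\tau$. If $\rho$ is the primitive inner normal of $\tau$, then the order along $D_\tau$ of a polynomial $G$, viewed as a rational function, is the minimum of $\langle\cdot,\rho\rangle$ on $\supp G$.

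If $\PP$ is admissible, then the chart of $X$ at the vertex $0$ is $\K^n$. Its complement is the union of the $D_\tau$ with $0\notin\tau$. On such a facet $\langle\cdot,\rho\rangle=-a_\tau$, where $a_\tau\geq1$ is its lattice distance from the origin.

\subsection{Cohomology}

We have
\begin{equation}\label{vanishing}
H^q(X,L^{\otimes j})=0\quad\text{if $0<q<n$, or if $q=n$ and $j\geq0$.}
\end{equation}
For $j\geq0$ this is the vanishing theorem for globally generated line bundles on toric varieties. For $0<q<n$ and arbitrary $j$ it follows from the fact that $\bigoplus_jH^0(X,L^{\otimes j})$ is Cohen--Macaulay, \cite{Hochster}. The Euler characteristic of $L^{\otimes j}$ is given by the Ehrhart polynomial
\begin{equation}\label{ehrhart}
E(j)=\frac{\vol(\PP)}{n!}\,j^n+\frac{\vol(\partial\PP)}{2(n-1)!}\,j^{n-1}+\cdots,
\end{equation}
where $\vol(\partial\PP)$ is the sum of the volumes of the facets, each normalized with respect to its own lattice. We define the \emph{sectional genus}
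\begin{equation}\label{genus}
g(\PP)=1+\tfrac12\big((n-1)\vol(\PP)-\vol(\partial\PP)\big).
\end{equation}
Since $\vol(\partial\PP)\geq2$,
\begin{equation}\label{genusbound}
g(\PP)\leq\tfrac12(n-1)\vol(\PP).
\end{equation}

\subsection{General curve sections}

\begin{lma}\label{curve}
Assume that $\K$ has characteristic zero or that $L$ is very ample. Let $y_1,\ldots,y_{n-1}$ be general sections of $L$ and let $\Gamma$ be their scheme of zeros.
\begin{enumerate}
\item[(a)] $\Gamma$ is an integral curve on which $L$ has degree $\vol(\PP)$. It meets $T$, and at each point of $\Gamma\cap T$ the $y_j$ are part of a system of local coordinates.
\item[(b)] $\Gamma$ meets each $O_\tau$, and at each point of $\Gamma\cap O_\tau$ the $y_j$ and a local equation of $D_\tau$ form a system of local coordinates.
\item[(c)] For $k\geq1$ the restriction $H^0(X,L^{\otimes k})\to H^0(\Gamma,L^{\otimes k})$ is surjective, and
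\[
\dim H^0(\Gamma,L^{\otimes k})\geq k\vol(\PP)+1-g(\PP).
\]
Moreover, $\dim H^0(\Gamma,L)=|\PP\cap\Z^n|-n+1$.
\end{enumerate}
\end{lma}

\begin{proof}
The bundle $L$ defines a finite morphism, so $\Gamma$ is an irreducible curve by Bertini's irreducibility theorem, \cite[Th\'eor\`eme~6.3]{Jou}. Since $L$ has no base points, $\Gamma$ meets $X\setminus T$ in a finite set and avoids the orbits of codimension at least two. Since $L$ is ample, $\Gamma$ meets every $D_\tau$. Under our assumption Bertini's smoothness theorem applies on $T$ and on $O_\tau$, which gives the statements about local coordinates. In particular $\Gamma$ is generically reduced. It is a complete intersection in a Cohen--Macaulay variety, so it has no embedded points and is therefore reduced. This proves (a) and (b).

The Koszul complex of the $y_j$ is a resolution of $L^{\otimes k}|_\Gamma$ whose $i$th term is a sum of $\binom{n-1}{i}$ copies of $L^{\otimes(k-i)}$, for $0\leq i\leq n-1$. By \eqref{vanishing} these terms have no cohomology in degrees $1,\ldots,n-1$, so the complex remains exact on global sections. This gives the surjectivity and the formula for $k=1$. Finally, by \eqref{ehrhart},
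\begin{align*}
\chi(\Gamma,L^{\otimes k})&=\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}E(k-i)\\
&=\Big(k-\frac{n-1}{2}\Big)\vol(\PP)+\frac12\vol(\partial\PP).
\end{align*}
This equals $k\vol(\PP)+1-g(\PP)$, and on a curve $\dim H^0\geq\chi$.
\end{proof}

\subsection{Curvilinear zeros at infinity}

The next lemma is the counterpart of Lemma~\ref{exponent} for supports.

\begin{lma}\label{poles}
Let $\PP$ be admissible, let $\tau$ be a facet with $0\notin\tau$, and let $x\in O_\tau$. Assume that $f_1,\ldots,f_n\in H^0(X,L^{\otimes k})$ have a curvilinear zero of length $\ell$ at $x$, whose parameter $t$ is a local equation of $D_\tau$, and that $f_n$ does not vanish identically on $D_\tau$. Let $e\geq0$ be an integer and let $\psi\in H^0(X,L^{\otimes ek})$ satisfy $\psi(x)\neq0$. If
\[
\Psi=\sum F_jG_j\quad\text{and}\quad\supp(F_jG_j)\subseteq ck\PP
\]
for some polynomials $G_j$ and some $c\geq 0$, then $c\geq e+\ell/(ka_\tau)$.
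\end{lma}

\begin{proof}
Put $a=ka_\tau$ and $N=\lfloor ca\rfloor$. Up to units of $\OO_x$ we have $F_j=t^{-a}f_j$ and $\Psi=t^{-ea}$. None of the $f_j$ is divisible by $t$; for $j<n$ this is because $f_1,\ldots,f_{n-1},t$ are local coordinates. Thus $F_j$ has order exactly $-a$ along $D_\tau$. The order of $F_jG_j$ is at least $-N$, and $G_j$ is regular on $T$, so $t^{N-a}G_j\in\OO_x$. Multiplying the identity $\Psi=\sum F_jG_j$ by $t^N$ we find that $t^{N-ea}$ lies in the ideal $(f_1,\ldots,f_n)$ of $\OO_x$. By \eqref{local}, $N-ea\geq\ell$.
\end{proof}

\section{The basic result}\label{basic}

We begin with the local computation.

\begin{lma}\label{chain}
Let $y_1,\ldots,y_{n-1},t$ be local coordinates at a smooth point $x$. Let $h\in\OO_x$ have order $\mu$ on the curve $y_1=\cdots=y_{n-1}=0$, where $1\leq\mu<\infty$, and let $k\geq1$. Then for all but finitely many $\varepsilon\in\K$ the functions
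\[
f_1=y_1-\varepsilon h,\qquad f_j=y_j-y_{j-1}^k\quad(1<j<n),\qquad f_n=y_{n-1}^k
\]
have a curvilinear zero of length $\mu k^{n-1}$ at $x$, with parameter $t$.
\end{lma}

\begin{proof}
The Jacobian determinant at $x$ of $f_1,\ldots,f_{n-1},t$ with respect to the given coordinates is a polynomial in $\varepsilon$ whose value at $\varepsilon=0$ is $1$. Hence these functions are local coordinates for all but finitely many $\varepsilon$.

Write $h=ut^\mu+\sum b_jy_j$, where $b_j\in\OO_x$ and $u$ is a unit. In $\OO_x/(f_1,\ldots,f_{n-1})$ we have $y_j=y_1^{k^{j-1}}$, and so the relation $f_1=0$ becomes
\[
(1-\varepsilon\beta)\,y_1=\varepsilon ut^\mu,\qquad\text{where}\quad\beta=\sum_{j=1}^{n-1}b_jy_1^{k^{j-1}-1}.
\]
If $\varepsilon\neq0$ and $\varepsilon\beta(x)\neq1$, it follows that $y_1$ has order $\mu$. Therefore $f_n=y_1^{k^{n-1}}$ has order $\mu k^{n-1}$.
\end{proof}

\begin{thm}\label{basicthm}
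Let $\PP$ and $\Gamma$ be as in Lemma~\ref{curve}. Let $x$ be a point of $\Gamma\cap T$ or of $\Gamma\cap O_\tau$, and let $t$ complete $y_1,\ldots,y_{n-1}$ to local coordinates at $x$. Assume that the restriction of $h\in H^0(X,L^{\otimes k})$ to $\Gamma$ is not identically zero and has order $\mu\geq1$ at $x$. Then there are $f_1,\ldots,f_n\in H^0(X,L^{\otimes k})$, with $f_n=y_{n-1}^k$, such that
\begin{enumerate}
\item[(a)] the common zero set of the $f_j$ in $X$ is the finite set $\Gamma\cap\{h=0\}$;
\item[(b)] the $f_j$ have a curvilinear zero of length $\mu k^{n-1}$ at $x$, with parameter~$t$.
\end{enumerate}
For every such $x$ and every $k\geq1$ one can choose $h$ so that
\begin{equation}\label{mu}
\mu\geq\dim H^0(\Gamma,L^{\otimes k})-1\geq k\vol(\PP)-g(\PP).
\end{equation}
\end{thm}

\begin{proof}
Choose a section $s$ of $L$ with $s(x)\neq0$ and put
\[
f_1=s^{k-1}y_1-\varepsilon h,\qquad f_j=s^{k-1}y_j-y_{j-1}^k\quad(1<j<n),\qquad f_n=y_{n-1}^k .
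\]
In the trivialization given by $s$ these are the functions of Lemma~\ref{chain}, so (b) holds for a suitable $\varepsilon\neq0$. At a common zero, the equations $f_n=0,\ldots,f_2=0$ give in turn $y_{n-1}=0,\ldots,y_1=0$, and then $f_1=0$ gives $h=0$. Conversely the $f_j$ vanish on $\Gamma\cap\{h=0\}$, which is finite since $\Gamma$ is integral. This proves (a).

Since $\Gamma$ is integral and smooth at $x$, the nonzero elements of $H^0(\Gamma,L^{\otimes k})$ have exactly $\dim H^0(\Gamma,L^{\otimes k})$ different orders at $x$. This dimension is at least $2$, because $L$ is ample and globally generated. An element of maximal order extends to $X$ by Lemma~\ref{curve}(c), and \eqref{mu} follows.
\end{proof}

\begin{remark}\label{atinfinity}
If $x\in O_\tau$, then by Lemma~\ref{curve}(b) we can take $t$ to be a local equation of $D_\tau$, and $f_n=y_{n-1}^k$ does not vanish identically on $D_\tau$. Thus, if $\PP$ is admissible and $0\notin\tau$, the $f_j$ satisfy the hypotheses of Lemma~\ref{poles}.
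\end{remark}

\section{Results and proofs}\label{results}

Except in Section~\ref{positive}, the ground field is $\C$.

\subsection{The exponent}

The following is a more precise form of Theorem~\ref{main}.

\begin{thm}\label{precise}
Let $\PP\subseteq\R^n_{\geq0}$ be a lattice polytope of dimension $n$ and let $k\geq1$. Then there are $n$ polynomials with support in $k\PP$ that have a curvilinear zero in $(\C^*)^n$ of length at least
\[
\vol(k\PP)-g(\PP)k^{n-1}\;\geq\;\Big(1-\frac{n-1}{2k}\Big)\vol(k\PP).
\]
For $k=1$ the length can be taken to be at least $|\PP\cap\Z^n|-n$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{basicthm} at a point of $\Gamma\cap T$, with $h$ as in \eqref{mu}. The displayed inequality is \eqref{genusbound}, and the last statement follows from the last formula in Lemma~\ref{curve}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound follows from Theorem~\ref{precise} and Lemma~\ref{exponent}, and the upper bound is \eqref{upper}.
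\end{proof}

\begin{proof}[Proof of Theorem~\ref{wide}]
We approximate $\PP$ from the inside by a multiple of a lattice polytope. By the flatness theorem of Kannan--Lov\'asz \cite{KL}, there is an absolute constant $c_0$ such that every translate of $(c_0n^2/w)\PP$ contains a lattice point. Put
\[
k=\lceil\sqrt w\,\rceil,\qquad\delta=kc_0n^2/w\leq2c_0n^2/\sqrt w .
\]
If $C$ is large enough we may assume that $(n+1)\delta<1$ and $k\geq n$, since otherwise there is nothing to prove.

Write $\PP/k=b+\BB$, where $b$ is the barycenter of $\PP/k$, and let $\PP'$ be the convex hull of the lattice points in $\PP/k$. For each $v\in\BB$ the set $b+(1-\delta)v+\delta\BB$ is contained in $\PP/k$ and contains a lattice point. Hence
\[
b+(1-\delta)\BB\subseteq\PP'+\delta(-\BB)\subseteq\PP'+n\delta\BB,
\]
where we have used Minkowski's inclusion $-\BB\subseteq n\BB$ for a convex body with barycenter at the origin. Comparing support functions, we get
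\[
b+\big(1-(n+1)\delta\big)\BB\subseteq\PP' .
\]
Thus $\PP'$ has dimension $n$, $k\PP'\subseteq\PP$, and
\[
\vol(k\PP')\geq\big(1-n(n+1)\delta\big)\vol(\PP).
\]
Theorem~\ref{precise} applied to $\PP'$, together with Lemma~\ref{exponent}, now gives
\[
\nu(\PP)\geq\Big(1-\frac{n-1}{2k}-n(n+1)\delta\Big)\vol(\PP),
\]
which proves the first statement.

By a theorem of Hensley \cite{Hensley}, a lattice polytope with $i\geq1$ interior lattice points has volume at most $i/c_n$, where $c_n>0$ depends only on $n$. Since $\PP$ has at least $n+1$ vertices, the last part of Theorem~\ref{precise} gives $\nu(\PP)\geq i+1\geq c_n\vol(\PP)$.
\end{proof}

\subsection{The supports}

\begin{proof}[Proof of Theorem~\ref{support}]
Let $\tau$ be a facet of $\PP$ with $0\notin\tau$ and $a_\tau=a(\PP)$, and let $x\in\Gamma\cap O_\tau$. Theorem~\ref{basicthm} and Remark~\ref{atinfinity} give sections $f_1,\ldots,f_n$ of $L^{\otimes k}$ whose scheme of zeros $Z$ is finite and has length
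\[
\ell\geq\Big(1-\frac{n-1}{2k}\Big)\vol(\QQ)
\]
at $x$, and which satisfy the hypotheses of Lemma~\ref{poles}.

Since $X$ is Cohen--Macaulay, the Koszul complex of the $f_j$ is a resolution of $\OO_Z$. After tensoring by $L^{\otimes nk}$, its $i$th term is a sum of copies of $L^{\otimes(n-i)k}$, which has no higher cohomology by \eqref{vanishing}. It follows that
\[
H^0(X,L^{\otimes nk})\to H^0(Z,L^{\otimes nk})
\]
is surjective. Hence there is a section $\phi$ of $L^{\otimes nk}$ with $\phi(x)\neq0$ that vanishes on the scheme $Z\setminus\{x\}$. As $x\notin\C^n$, the corresponding polynomial $\Phi$ belongs to $(F_1,\ldots,F_n)$, and its support lies in $n\QQ$. Now apply Lemma~\ref{poles} with $\psi=\phi^\nu$ and $e=\nu n$, and note that $ka_\tau=a(\QQ)$.
\end{proof}

\subsection{Cubes}

Fix distinct numbers $\alpha_1,\ldots,\alpha_n$ and define new linear coordinates $u_1,\ldots,u_n$ on $\C^n$ by
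\begin{equation}\label{vandermonde}
z_i=u_1+\alpha_iu_2+\cdots+\alpha_i^{n-1}u_n .
\end{equation}
For $1\leq j\leq n$ let
\[
H_j=\sum_{|S|=j-1}\ \prod_{i\notin S}\frac{z_i}{\prod_{s\in S}(\alpha_i-\alpha_s)},
\]
where $S$ runs over subsets of $\{1,\ldots,n\}$. This polynomial has degree at most one in each $z_i$, and it is homogeneous of degree $m_j=n-j+1$. The following is an instance of the interpolation formula of Chung--Yao \cite{CY}.

\begin{lma}\label{interpolation}
We have $H_j\equiv u_j^{m_j}$ modulo $(u_{j+1},\ldots,u_n)$. In particular $H_n=u_n$.
\end{lma}

\begin{proof}
Set $u_{j+1}=\cdots=u_n=0$. We identify $(u_1,\ldots,u_j)$ with the polynomial $p(\lambda)=u_1+\cdots+u_j\lambda^{j-1}$, so that $z_i=p(\alpha_i)$. For $|S|=j-1$ let $p_S=\prod_{s\in S}(\lambda-\alpha_s)$. The term of $H_j$ indexed by $S$ takes the value $1$ at $p_S$, and the value $0$ at $p_{S'}$ if $S'\neq S$. These $\binom n{j-1}$ terms are therefore linearly independent. The space of forms of degree $m_j$ in $j$ variables has dimension $\binom n{j-1}$, so they are a basis of it, and such a form is determined by its values at the $p_S$. Both $H_j$ and $u_j^{m_j}$ equal $1$ at all these points.
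\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
The polynomials
\[
A_j=u_{j+1}-H_j^d\quad(1\leq j<n),\qquad A_n=u_n^d
\]
have support in $[0,d]^n$. By Lemma~\ref{interpolation}, the equations $A_n=0,\ldots,A_1=0$ give in turn $u_n=0,\ldots,u_1=0$, so the origin is the only common zero. Since $m_j\geq2$ for $j<n$, the functions $A_1,\ldots,A_{n-1},u_1$ are local coordinates there.

We claim that in the discrete valuation ring $R=\OO_0/(A_1,\ldots,A_{n-1})$ the element $u_{j+1}$ is a unit times $u_j^{dm_j}$, for $1\leq j<n$. Assume that this is known for all indices larger than $j$. Then $u_{j+1}$ divides $u_{j+1},\ldots,u_n$ in $R$. By Lemma~\ref{interpolation}, $H_j-u_j^{m_j}$ is a combination of these variables whose coefficients are forms of degree $m_j-1\geq1$. Therefore, in $R$,
\[
u_{j+1}=H_j^d=u_j^{dm_j}+\beta u_{j+1}
\]
with $\beta$ in the maximal ideal, and the claim follows by descending induction.

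Hence $A_n$ has order $d^nm_1\cdots m_{n-1}=n!\,d^n$ in $R$, and the origin is a curvilinear zero of this length. Lemma~\ref{exponent} and \eqref{upper} now give $\nu([0,d]^n)=n!\,d^n$.

To move the zero to infinity, put
\[
F_j=z_1^d\,A_j(1/z_1,z_2,\ldots,z_n).
\]
These polynomials have support in $[0,d]^n$ and no common zeros with $z_1\neq0$. The coefficient of $z_1$ in $u_n=H_n$ is nonzero, so $F_n$ is a nonzero constant on $z_1=0$. Thus the $F_j$ have no common zeros.

The forms $u_2,\ldots,u_n$ vanish at $z=(1,\ldots,1)$, so none of them is a multiple of $z_1$. Consequently no $A_j$ is divisible by $z_1$, which means that $\deg_{z_1}F_j=d$. Assume that $\sum F_jG_j=1$ and $\deg_{z_1}(F_jG_j)\leq N$ for all $j$. Then $\deg_{z_1}G_j\leq N-d$. Replacing $z_1$ by $1/z_1$ and multiplying by $z_1^N$, we get $z_1^N\in(A_1,\ldots,A_n)$. By \eqref{vandermonde} and the claim, $z_1$ has order one in $R$. Hence $N\geq n!\,d^n$.
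\end{proof}

\begin{remark}
The numbers $m_j$ are the side lengths $1,2,\ldots,n$ of the simplex that Fulger--Lozovanu \cite{FL} obtained as the generic infinitesimal Newton--Okounkov body of a product of curves; it too is defined by a general linear flag.
\end{remark}

\subsection{Positive characteristic}\label{positive}

The loss in Theorem~\ref{precise} comes from the zeros of $h$ on $\Gamma$ other than $x$. Over a finite field these can be avoided.

\begin{proof}[Proof of Theorem~\ref{charp}]
After replacing $\PP$ by a multiple we may assume that $L$ is very ample. We carry out the construction over the algebraic closure $\overline{\mathbb F}_p\subseteq\K$ of the prime field; its conclusions are preserved by extension of scalars.

Let $x$ be a point of $\Gamma\cap T$ or of $\Gamma\cap O_\tau$, and put $V=\vol(\PP)$. The line bundle $L|_\Gamma\otimes\OO_\Gamma(-Vx)$ has degree zero on the integral curve $\Gamma$, so it is a point of the generalized Jacobian of $\Gamma$. This is an algebraic group of finite type, \cite[Section~9.2]{BLR}, and it is defined over a finite field. Hence all its points over $\overline{\mathbb F}_p$ have finite order. If $k$ is a multiple of the order of our point, then $L^{\otimes k}|_\Gamma$ has a section with divisor $kVx$. It extends to a section $h$ on $X$ by Lemma~\ref{curve}(c). Theorem~\ref{basicthm} then gives $n$ sections of $L^{\otimes k}$ whose only common zero in $X$ is $x$, and this zero is curvilinear of length $k^nV=\vol(\QQ)$.

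Taking $x\in T$, we get $\nu_\K(\QQ)\geq\vol(\QQ)$ from Lemma~\ref{exponent}, and equality holds by Jelonek's bound \eqref{upper}. Next take $x\in O_\tau$, where $0\notin\tau$ and $a_\tau=a(\PP)$. Then the $F_j$ have no common zeros in $\K^n$, and the second statement follows from Remark~\ref{atinfinity} and Lemma~\ref{poles} with $e=0$ and $\psi=1$. It remains to let $k$ be divisible by the orders belonging to both points.
\end{proof}

\subsection{Mixed systems and other varieties}

Lemma~\ref{chain} applies equally well when the polynomials have different Newton polytopes. Let $\MV$ denote the mixed volume, normalized so that $\MV(\PP,\ldots,\PP)=\vol(\PP)$. By Bernstein's Theorem \cite{Bernstein} it bounds the number of isolated zeros in $(\C^*)^n$, counted with multiplicity, with equality for general coefficients. The next result says that almost all of these zeros can be merged into one curvilinear zero.

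\begin{thm}\label{mixed}
Let $\PP_1,\ldots,\PP_n$ be admissible. There is a constant $B$ such that for all large $k$ there are $n$ polynomials, with supports in $k\PP_1,\ldots,k\PP_n$ respectively, that have a curvilinear zero in $(\C^*)^n$ of length at least
\[
\MV(k\PP_1,\ldots,k\PP_n)-Bk^{n-1}.
\]
\end{thm}

\begin{proof}
For $1\leq j<n$ let $y_j$ be a general polynomial with support in $\PP_{j+1}$. The monomials of an admissible polytope embed the torus in projective space, so by Bertini's theorems the $y_j$ cut out, transversally, a smooth irreducible curve $\Gamma$ in $(\C^*)^n$. In the embedding given by $\PP_1$, its closure has degree $M=\MV(\PP_1,\ldots,\PP_n)$. By the Hilbert polynomial of this closure, for large $k$ the restrictions to $\Gamma$ of the polynomials with support in $k\PP_1$ form a space of dimension at least $kM+1-B$, where $B$ does not depend on $k$. Hence some such polynomial $h$ has finite order at least $kM-B$ on $\Gamma$ at a given point. Now apply Lemma~\ref{chain}. For large $k$ all the $\PP_i$ are contained in $k\Sigma^n$, and so $f_j$ has support in $k\PP_j$ for each $j$.
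\end{proof}

On an affine variety of dimension $n$ and degree $D$, Jelonek \cite[Theorem~1.3]{Jelonek} proved that the exponent $Dd^n$ suffices for polynomials of degree at most $d$. This bound is asymptotically attained on each variety.

\begin{thm}\label{variety}
Let $X\subseteq\C^N$ be an irreducible affine variety of dimension $n$ and degree $D$, and let $d\geq D/2$ be an integer. Then there are polynomials $F_1,\ldots,F_n$ of degree at most $d$, and a polynomial $\Phi$ vanishing at their common zeros in $X$, such that \eqref{hilbert} can hold on $X$ only if
\[
\nu\geq Dd^n-\tfrac12(D-1)(D-2)\,d^{n-1}.
\]
\end{thm}

\begin{proof}
General affine linear functions $y_1,\ldots,y_{n-1}$ cut out an irreducible curve $\Gamma\subseteq X$ of degree $D$. At a general point $x$ of $\Gamma$ the variety $X$ is smooth and the $y_j$ are part of a system of local coordinates. A general linear projection maps $\Gamma$ birationally onto a plane curve of degree $D$, whose arithmetic genus is $g=\frac12(D-1)(D-2)$. The polynomials of degree at most $d$ on that plane curve, and hence on $\Gamma$, form a space of dimension at least $dD+1-g$. So one of them has finite order at least $dD-g\geq1$ on $\Gamma$ at $x$. Lemmas~\ref{chain} and~\ref{exponent} complete the proof.
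\end{proof}

\section{Discussion of results}\label{discussion}

\subsection{Multiplicities of sparse systems}

Which multiplicities can occur for systems with given supports was studied for $n=2$ by Nikitin \cite{Nikitin}. For two polynomials with support in a polygon $\PP$ he obtained, among other things, the multiplicity $|\PP\cap\Z^2|-2$, which is the case $n=2$, $k=1$ of Theorem~\ref{precise}. Bihan--Dickenstein--Forsg{\aa}rd \cite{BDF} constructed zeros of high multiplicity for special supports with few points. The number of lattice points in $k\PP$ is asymptotic to $\vol(k\PP)/n!$, so Theorem~\ref{precise} exceeds the number of available monomials by a factor that tends to $n!$.

\begin{ex}
If $n=2$, then by Pick's formula $g(\PP)$ is the number of interior lattice points of $\PP$. For an admissible polygon with $g$ such points we get
\[
\vol(k\PP)-gk\leq\nu(k\PP)\leq\vol(k\PP).
\]
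The polygon with vertices $(0,0)$, $(1,0)$, $(1,1)$, $(0,2)$ from \cite[Example~6.1]{W} has volume $3$ and $g=0$. Hence $\nu(k\PP)=3k^2$ for all $k$, whereas the bound in terms of the degree is $4k^2$.
\end{ex}

The proofs in \cite{W} go through the largest coefficient $r$ of the exceptional divisor in the normalized blow-up of the ideal sheaf $(f_1,\ldots,f_m)$, and the estimate $r\leq\vol(\PP)$. At a curvilinear zero of length $\ell$ the ideal is $(f_1,\ldots,f_{n-1},t^\ell)$. Its blow-up has a single exceptional prime divisor, given by the weights $(\ell,\ldots,\ell,1)$, and the coefficient is $\ell$. Thus Theorem~\ref{precise} shows that this estimate, too, is asymptotically sharp for the multiples of every smooth polytope.

\subsection{What remains open}

Our lower bounds do not reach the volume for thin polytopes that are neither large multiples nor have interior lattice points. For such polytopes zeros in the torus may be of no use.

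\begin{ex}
Let $\PP\subseteq\R^4$ be the convex hull of $\Sigma^4$ and the points $(q,1,1,0)$ and $(1,q,0,1)$, where $q\geq2$. Then $\vol(\PP)\geq q^2-1$, but $\PP$ contains only seven lattice points. By Gabrielov \cite{Gabrielov}, the multiplicity of an isolated zero in $(\C^*)^4$ of four polynomials with support in $\PP$ is therefore bounded independently of $q$. For $2\PP$, on the other hand, Theorem~\ref{precise} gives a curvilinear zero of length at least $\vol(2\PP)/4$.
\end{ex}

We do not know whether $\nu(\PP)\geq c_n\vol(\PP)$ holds for all smooth admissible polytopes. We also do not know whether, in characteristic zero, one can take $\Phi=1$ in Theorem~\ref{support} and keep the term involving the volume, as one can in Theorems~\ref{cube} and~\ref{charp}. Our construction would require the remaining zeros of $h$ on $\Gamma$, at most $g(\PP)$ in number, to lie at infinity.

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

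\end{document}
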